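\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Failure of Hankel-total positivity for quasi-Eulerian cycle
polynomials from negative Poisson intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb and Sokal conjectured that the quasi-Eulerian cycle polynomials of
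every order \(r\ge3\) are coefficientwise Hankel-totally positive. We
disprove this conjecture. At every real argument \(y<1\), the
polynomials of order three do not form a Hamburger moment sequence, and
neither does any nonzero linear combination of their shifts. Order three
is exceptional: for each \(r\ge4\), the polynomials form a Stieltjes
moment sequence on an interval to the left of \(y=1\). Both results start
from a compound-Poisson representation, in which \(y<1\) corresponds to a
negative intensity. Continuing this representation, we write the
polynomials as the moments of a density on the half-line plus those of a
rapidly decreasing density in the plane. In order three this
decomposition determines the Cauchy transform of any representing
measure, and the function so obtained has infinitely many nonreal poles.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

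The row-generating polynomials of many combinatorial triangles have
Hankel matrices whose minors all have nonnegative coefficients. The
Stirling cycle, Bell and Eulerian polynomials are classical examples.
P\'etr\'eolle, Sokal and Zhu~\cite{PSZ} obtained many further examples
from branched continued fractions. Recently, Zhu~\cite{Zhu} introduced a
probabilistic approach. He reads the polynomial variable as the intensity
of a Poisson process, and decides coefficientwise positivity through
numerical moment problems. In this paper we
settle a conjecture of Deb and Sokal which is not considered
in~\cite{Zhu}.

\subsection{Higher-order cycle polynomials and the Deb--Sokal conjecture}

For \(r\ge1\), let \(T_r(n,k)\) be the number of permutations of a set
with \(n+(r-1)k\) elements that have \(k\) cycles, each of length at
least \(r\). Deb and Sokal~\cite{DS} call these the \emph{\(r\)th-order
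Stirling cycle numbers}. Put
\begin{equation}\label{eq:def}
 c_{r,n}(x)=\sum_{k=0}^nT_r(n,k)x^k,\qquad
 Q_{r,n}(y)=\sum_{k=0}^nT_r(n,k)(y-1)^{n-k},
\end{equation}
so that
\begin{equation}\label{eq:cQ}
 c_{r,n}(x)=x^nQ_{r,n}(1+1/x).
\end{equation}
The \(c_{r,n}\) are the \emph{\(r\)th-order Stirling cycle polynomials}.
The \(Q_{r,n}\) are the \emph{\(r\)th-order quasi-Eulerian cycle
polynomials}, denoted by \(Q^{(r)}_{C,n}\) in~\cite{DS}. For \(r=3\) we
have \(Q_{3,0}=1\), \(Q_{3,1}=2\), \(Q_{3,2}=34+6y\), and
\[
 Q_{3,3}=1844+372y+24y^2,\qquad
 Q_{3,4}=199828+42864y+3588y^2+120y^3 .
\]

For \(r=2\), the \(Q_{2,n}\) are the second-order Eulerian polynomials,
which are coefficientwise Hankel-totally positive~\cite{PSZ}. The same
property of \((c_{2,n})_{n\ge0}\) is \cite[Theorem~1.5]{DS}. Deb and
Sokal interpreted the coefficients of \(Q_{r,n}\) by means of Stirling
permutations, and proposed the following extension to all orders.

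\begin{conjecture}[{\cite[Conjecture~1.9]{DS}}]\label{conj:DS}
For every \(r\ge3\), the sequence \((Q_{r,n}(y))_{n\ge0}\) is
coefficientwise Hankel-totally positive in \(y\).
\end{conjecture}

They verified it up to the \(9\times9\) Hankel matrix for
\(3\le r\le10\). By \eqref{eq:cQ}, it strengthens their
Conjecture~1.3(d), which asserts the same property for \(c_{r,n}(x)\),
or equivalently for \(Q_{r,n}(1+x)\). Chen and Wang~\cite{CW} have since
proved the conjectures of~\cite{DS} on the log-concavity of the rows. We
know of no earlier resolution of Conjecture~\ref{conj:DS} for any
\(r\ge3\). Our first result shows that it is false, and that no shift of
the variable by less than one repairs it.

\begin{theorem}[Failure in order three]\label{thm:disproof}
For every real \(y_0<1\) and every integer \(m\ge0\), there is an
\(N\ge1\) such that the polynomial
\[
 \det\bigl[Q_{3,i+j+m}(y_0+x)\bigr]_{i,j=0}^{N-1}\in\R[x]
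\]
has a negative coefficient. In particular, taking \(y_0=0\),
Conjecture~\ref{conj:DS} is false.
\end{theorem}

\subsection{A moment obstruction at negative intensity}

Let \(K(t)=\sum_{n\ge1}\kappa_nt^n/n!\) and
\(e^{xK(t)}=\sum_{n\ge0}B_n(x)t^n/n!\). Zhu~\cite[Theorem~1.7]{Zhu}
proved the equivalence of three properties: \((\kappa_{n+1})_{n\ge0}\) is
a Stieltjes moment sequence; \((B_n(x))_{n\ge0}\) is a Stieltjes moment
sequence for every \(x\ge0\); and \((B_n(x))_{n\ge0}\) is coefficientwise
Hankel-totally positive. In his proof, \(x\) is the intensity of a
compound-Poisson sum.

We will see that \(n!\,c_{r,n}(x)\) is an average of such families. By
\eqref{eq:cQ}, the argument \(y\) of \(Q_{r,n}\) corresponds to the
intensity \(x=1/(y-1)\). Conjecture~\ref{conj:DS} therefore requires a
moment property at the negative intensities \(x\le-1\), where there is no
Poisson process. The Poisson exponential formula is still meaningful
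there, and it leads to the following obstruction.

\begin{theorem}[Moment obstruction]\label{thm:main}
Let \(y<1\) be real, and let \(b_0,\ldots,b_d\) be real numbers, not all
zero. Then
\[
 \Bigl(\sum_{j=0}^db_jQ_{3,n+j}(y)\Bigr)_{n\ge0}
\]
is not a Hamburger moment sequence.
\end{theorem}

Theorem~\ref{thm:disproof} follows from Theorem~\ref{thm:main}. We prove
both in Section~\ref{sec:three}.

The ordinary generating series of \(Q_{3,n}(y)\) diverges, so the Cauchy
transform of a representing measure cannot be read off from it. We
identify this transform in two stages. We first determine it up to an
error \(O(e^{-c|z|^2})\) along a half-line, and then remove the error by
a uniqueness theorem. This scheme comes from the theory of multisummable
series. Proposition~\ref{prop:decomposition} is a \(\bar\partial\) form
of the Cauchy--Heine representation, and Proposition~\ref{prop:rigidity}
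is a version for measures of the relative Watson lemma of Malgrange and
Ramis~\cite{MR}; see also~\cite{Balser}. We prove both directly.

\subsection{Orders larger than three}

The same representation shows that the immediate loss of the moment
property below \(y=1\) occurs in no higher order.

\begin{theorem}[The exceptional order]\label{thm:higher}
For an integer \(r\ge3\), the following statements are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item \(r\ge4\).
\item There is an \(\varepsilon_r>0\) such that \((Q_{r,n}(y))_{n\ge0}\)
is a Stieltjes moment sequence whenever \(1-\varepsilon_r\le y\le1\).
\item \((Q_{r,n}(y))_{n\ge0}\) is a Hamburger moment sequence for at
least one real \(y<1\).
\end{enumerate}
\end{theorem}

\subsection{Notation and concepts}

A sequence of real polynomials \((a_n)_{n\ge0}\) is \emph{coefficientwise
Hankel-totally positive} if every minor of \([a_{i+j}]_{i,j\ge0}\) has
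nonnegative coefficients. A real sequence is a \emph{Hamburger moment
sequence} if \(a_n=\int\lambda^n\,\mu(\dif\lambda)\) for a nonnegative
measure \(\mu\) on \(\R\) with all absolute moments finite. It is a
\emph{Stieltjes moment sequence} if \(\mu\) can be chosen on
\([0,\infty)\).

From now on \(r\ge3\) and \(p=r-1\). We write \(\dif A\) for area measure
on \(\C\), and \(\bar\partial=\partial/\partial\bar z\). The letters
\(C,c,c'\) denote positive constants that may change from line to line.
They may depend on the fixed parameters, but not on the running
variables.

\subsection{Organization of the paper}

In Section~\ref{sec:poisson}, we collect the classical tools and derive
the Poisson representation. In Section~\ref{sec:decomposition}, we turn
it into a moment decomposition that is valid at negative intensities. In
Section~\ref{sec:three}, we treat order three, and in
Section~\ref{sec:higher} the higher orders. Section~\ref{sec:final}
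states what remains open.

\section{A Poisson representation of the cycle polynomials}
\label{sec:poisson}

\subsection{Common tools}

We use the moment criteria in the following form; see
\cite[Chapter~3]{Schmudgen}.

\begin{lemma}[Moment criteria]\label{lem:criteria}
Let \((a_n)_{n\ge0}\) be real, and define a linear functional by
\(\cL(\lambda^n)=a_n\). The sequence is a Hamburger moment sequence if
and only if \(\cL(P^2)\ge0\) for all \(P\in\R[\lambda]\). It is a
Stieltjes moment sequence if and only if, in addition,
\(\cL(\lambda P^2)\ge0\) for all \(P\in\R[\lambda]\).
\end{lemma}

The next lemma is a standard uniqueness statement of Carleman type.

\begin{lemma}[Uniqueness in a half-plane]\label{lem:unique}
Let \(f\) be holomorphic for \(\Im\xi>0\) and continuous for
\(\Im\xi\ge0\). Suppose that \(|f(\xi)|\le Ce^{C|\xi|}\) there, and that
\[
 |f(-t)|\le Ce^{C\sqrt t},\qquad |f(t)|\le Ce^{-ct}\qquad(t\ge0).
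\]
Then \(f=0\).
\end{lemma}

\begin{proof}
Put \(f_1(\xi)=f(\xi)\exp\bigl(iC\xi-2C(-i\xi)^{1/2}\bigr)\), with the
principal square root. Since \(\Re(-i\xi)^{1/2}\ge\sqrt{|\xi|/2}\), this
function is bounded on the real axis and on the positive imaginary axis.
It is of exponential type, so the Phragm\'en--Lindel\"of principle in the
two quadrants shows that it is bounded. A bounded holomorphic function
\(f_1\ne0\) in the half-plane satisfies
\(\int_\R(1+t^2)^{-1}\log|f_1(t)|\,\dif t>-\infty\); see
\cite[Chapter~III]{Koosis}. The decay on the positive axis makes this
integral diverge. Hence \(f_1=0\).
\end{proof}

\subsection{Compound-Poisson moments and negative intensities}

Fix \(x,g>0\). Consider a Poisson random measure on
\((0,g)\times(0,\infty)\) with the finite intensity
\(x\,w^{p-2}e^{-\xi/w}\,\dif w\,\dif\xi\), and let \(Y_g\) be the sum of
the \(\xi\)-coordinates of its points. The Poisson exponential formula
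\cite[Theorem~3.9]{LP} gives, for \(t\le0\),
\begin{equation}\label{eq:mgf}
 \E e^{tY_g}=\exp\Bigl(xt\int_0^g\frac{w^p}{1-tw}\,\dif w\Bigr).
\end{equation}
Write the Taylor series of the right side as
\(\sum_{n\ge0}B_n(x;g)t^n/n!\). Thus \(B_n(x;g)=\E Y_g^n\).

\begin{lemma}[Poisson representation]\label{lem:poisson}
We have the polynomial identities
\begin{align}
 B_n(x;g)&=n!\sum_{k=0}^nT_r(n,k)\,x^k\frac{g^{n+pk}}{(n+pk)!},
 \label{eq:B}\\
 n!\,c_{r,n}(x)&=\int_0^\infty e^{-g}B_n(x;g)\,\dif g.\label{eq:mixture}
\end{align}
\end{lemma}

\begin{proof}
Put \(\phi(t)=\sum_{j\ge1}t^j/(j+p)\). Cycles of length at least \(r\)
have the exponential generating function \(t^p\phi(t)\). Therefore
\[
 T_r(n,k)=\frac{(n+pk)!}{k!}\,[t^n]\phi(t)^k .
\]
The exponent in \eqref{eq:mgf} equals \(xg^p\phi(gt)\). Extracting the
coefficient of \(x^kt^n\) from its exponential, we obtain \eqref{eq:B}.
Euler's integral for \((n+pk)!\) then gives \eqref{eq:mixture}.
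\end{proof}

\begin{rem}[The lifted families]
At unit intensity, the shifted cumulants of \(Y_g\) are
\(\kappa_{n+1}=\int_0^g(n+1)!\,w^{n+p}\,\dif w\). They are the moments of
a positive mixture of gamma laws. By Zhu's theorem,
\((B_n(x;g))_{n\ge0}\) is therefore coefficientwise Hankel-totally
positive in \(x\) for each fixed \(g\).
\end{rem}

Since \eqref{eq:mixture} is a polynomial identity, we may evaluate it at
any intensity. For \(a\in\C\), put
\begin{equation}\label{eq:Phi}
 q_n(a)=Q_{r,n}(1-a),\qquad
 \Phi(z,g)=\exp\Bigl(-g-\int_0^g\frac{w^p}{z-aw}\,\dif w\Bigr).
\end{equation}
The function \(\Phi\) is holomorphic in \((a,z,g)\) on the set
\(|ag|<|z|\). Taking \(x=-1/a\) and \(t=a/z\) in the right side of
\eqref{eq:mgf}, and using \eqref{eq:def} and \eqref{eq:mixture}, we
obtain
\begin{equation}\label{eq:formal}
 e^g\Phi(z,g)=\sum_{n\ge0}\beta_n(g)(-z)^{-n},\qquad
 \int_0^\infty e^{-g}\beta_n(g)\,\dif g=q_n(a).
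\end{equation}
Here \(\beta_n\) is a polynomial in \(g\) and \(a\), so
\eqref{eq:formal} also holds at \(a=0\).

\section{A moment decomposition}\label{sec:decomposition}

For \(a,z>0\), the function \(\Phi(z,g)\) is singular at \(g=z/a\). We
therefore stop the integration over \(g\) before this point. Fix
\(a_0>0\), let \(|a|\le a_0\), and put \(\delta=1/(2a_0)\). For
\(z=|z|e^{i\theta}\ne0\) with \(|\theta|\le\pi\), define
\begin{equation}\label{eq:H}
 H(z)=\frac1z\int_0^{g_z}\Phi(z,g)\,\dif g,\qquad
 g_z=\delta|z|e^{i\theta/r}.
\end{equation}
The values \(\theta=\pm\pi\) give two boundary values on the negative
axis. The function \(H\) is smooth on the slit plane up to both sides of
the slit. It is not holomorphic, because \(g_z\) is not.

\begin{proposition}[Moment decomposition]\label{prop:decomposition}
For \(|a|\le a_0\), there are measurable functions \(\rho_a\) on
\((0,\infty)\) and \(\omega_a\) on \(\C\), whose values depend
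holomorphically on \(a\), with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item The function \(\rho_a\) vanishes on \((0,1]\), and, uniformly in
\(|a|\le a_0\),
\begin{equation}\label{eq:bounds}
 |\rho_a(\lambda)|\le C\lambda^{-1+1/(2p)}e^{-(p/r)\lambda^{1/p}},
 \qquad |\omega_a(\zeta)|\le Ce^{-c|\zeta|^p}.
\end{equation}
\item For \(|z|\ge2\) with \(z\notin(-\infty,0]\),
\begin{equation}\label{eq:CP}
 H(z)=\int_0^\infty\frac{\rho_a(\lambda)}{z+\lambda}\,\dif\lambda
      +\int_\C\frac{\omega_a(\zeta)}{z+\zeta}\,\dif A(\zeta).
\end{equation}
\item For every \(n\ge0\),
\begin{equation}\label{eq:moments}
 q_n(a)=\int_0^\infty\lambda^n\rho_a(\lambda)\,\dif\lambda
        +\int_\C\zeta^n\omega_a(\zeta)\,\dif A(\zeta).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Estimates along the ray.}
Let \(g=te^{i\theta/r}\) with \(0\le t\le\delta|z|\). For
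\(w=\tau e^{i\theta/r}\) with \(0\le\tau\le t\), we have
\(|aw/z|\le1/2\) and
\[
 \frac{w^p\,\dif w}{z-aw}=\frac{\tau^p\,\dif\tau}{|z|\,(1-aw/z)}.
\]
Since \(\Re(1-v)^{-1}\ge2/3\) for \(|v|\le1/2\), it follows that
\begin{equation}\label{eq:ray}
 |\Phi(z,g)|\le\exp\Bigl(-\Re g-\frac{2t^r}{3r|z|}\Bigr),
 \qquad \Re g\ge\frac t2 .
\end{equation}
Only the endpoint in \eqref{eq:H} contributes to \(\bar\partial H\), and
\(|\bar\partial g_z|\le\delta\). Hence
\begin{equation}\label{eq:dbar}
 |H(z)|\le\frac2{|z|},\qquad
 |\bar\partial H(z)|\le\frac{\delta\,|\Phi(z,g_z)|}{|z|}
 \le\frac{\delta}{|z|}\,e^{-c|z|^p}.
\end{equation}

\smallskip\noindent
\emph{Step 2: The jump across the negative axis.}
For \(\lambda>0\), we have
\begin{equation}\label{eq:jump}
 J(\lambda):=H(\lambda e^{-i\pi})-H(\lambda e^{i\pi})
 =\frac1\lambda
 \int_{\delta\lambda e^{-i\pi/r}}^{\delta\lambda e^{i\pi/r}}
 \Phi(-\lambda,g)\,\dif g,
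\end{equation}
along any path in the disc \(|g|\le\delta\lambda\). Put
\(\Lambda=\lambda^{1/p}\), and let \(\lambda\) be so large that
\(2\Lambda\le\delta\lambda\). We choose the path formed by the vertical
segment \(\Re g=\Lambda\), \(|\arg g|\le\pi/r\), and by the parts of the
rays \(\arg g=\pm\pi/r\) that join it to the endpoints. By
\eqref{eq:ray}, the rays contribute \(O(e^{-\Lambda})\) to the integral.

On the segment, write \(g=\Lambda(1+i\tau)\), where \(\tau=\tan\varphi\)
and \(|\varphi|\le\pi/r\). Then \(|g|\le2\Lambda\), and
\[
 \int_0^g\frac{w^p\,\dif w}{\lambda+aw}
 =\frac{g^r}{r\lambda}+O\Bigl(\frac{|g|^{r+1}}{\lambda^2}\Bigr)
 =\frac\Lambda r(1+i\tau)^r+O(\Lambda^{2-p}).
\]
The error is bounded because \(p\ge2\). Moreover,
\[
 \Re(1+i\tau)^r=\frac{\cos r\varphi}{\cos^r\varphi},\qquad
 \frac{\dif}{\dif\varphi}\frac{\cos r\varphi}{\cos^r\varphi}
 =-\frac{r\sin p\varphi}{\cos^{r+1}\varphi}.
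\]
As \(p\pi/r<\pi\), we obtain \(\Re(1+i\tau)^r\le1-c\tau^2\) on the
segment. Thus
\(|\Phi(-\lambda,g)|\le C\exp(-p\Lambda/r-c\Lambda\tau^2)\) there.
Integrating over \(\tau\), we conclude that
\begin{equation}\label{eq:jumpbound}
 |J(\lambda)|\le C\lambda^{-1}\Lambda^{1/2}e^{-p\Lambda/r}.
\end{equation}
By \eqref{eq:dbar}, this extends to all \(\lambda\ge1\) with a larger
constant.

\smallskip\noindent
\emph{Step 3: The Cauchy--Pompeiu formula.}
Let \(\chi\) be a smooth radial function with \(\chi=0\) for \(|z|\le1\)
and \(\chi=1\) for \(|z|\ge2\). Put
\[
 \rho_a(\lambda)=\frac{\chi(\lambda)J(\lambda)}{2\pi i},\qquad
 \omega_a(\zeta)=\frac1\pi\bigl(\bar\partial(\chi H)\bigr)(-\zeta),
\]
with \(\omega_a=0\) on \([0,\infty)\). These values are holomorphic in
\(a\), because \(g_z\) does not depend on \(a\). Assertion~(i) follows
from \eqref{eq:dbar} and \eqref{eq:jumpbound}. Apply the Cauchy--Pompeiu
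formula to \(\chi H\) on a disc of radius \(R\), slit along the negative
axis. By \eqref{eq:dbar}, the integral over the circle tends to zero as
\(R\to\infty\). The two sides of the slit and the area integral give the
two terms in \eqref{eq:CP}. This proves~(ii).

\smallskip\noindent
\emph{Step 4: Identification of the moments.}
Fix \(N\ge1\) and let \(z\to+\infty\). For \(g\ge0\), put
\(R(g)=1+2a_0g+g^r\). As a function of \(1/z\), the expression
\(e^g\Phi(z,g)\) is holomorphic and bounded by \(e\) on the disc of
radius \(1/R(g)\). For large \(z\) and \(g\le z^{1/(r+1)}\), we have
\(R(g)\le z/2\). Cauchy's estimates then give
\[
 \Bigl|e^g\Phi(z,g)-\sum_{n<N}\beta_n(g)(-z)^{-n}\Bigr|
 \le2e\,\bigl(R(g)/z\bigr)^N .
\]
By \eqref{eq:ray}, the range \(g>z^{1/(r+1)}\) contributes less than any
power of \(1/z\) to \eqref{eq:H}. The same is true of its contribution to
the integrals in \eqref{eq:formal}. Therefore
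\begin{equation}\label{eq:asymp}
 H(z)=\sum_{n<N}(-1)^nq_n(a)z^{-n-1}+O(z^{-N-1}).
\end{equation}
On the other hand, insert
\[
 \frac1{z+\zeta}=\sum_{n<N}\frac{(-\zeta)^n}{z^{n+1}}
 +\frac{(-\zeta)^N}{z^N(z+\zeta)}
\]
into both integrals in \eqref{eq:CP}. The remainders are
\(O(z^{-N-1})\), by \eqref{eq:bounds} and the local integrability of
\(1/|\zeta|\) in the plane. Comparing with \eqref{eq:asymp}, we
obtain~(iii).
\end{proof}

\section{Proof of the obstruction in order three}\label{sec:three}

In this section \(r=3\), the parameter \(a=1-y\) is positive, and we take
\(a_0=a\). We first show that a positive measure with the moments
\eqref{eq:moments} has almost the Cauchy transform \eqref{eq:CP}. We then
compare \(H\) with a meromorphic function.

\subsection{Rigidity of the Cauchy transform}

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let \(\rho\) and \(\omega\) be measurable functions with
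\(|\rho(\lambda)|\le Ce^{-c\sqrt\lambda}\) on \((0,\infty)\) and
\(|\omega(\zeta)|\le Ce^{-c|\zeta|^2}\) on \(\C\). Suppose that a
nonnegative measure \(\mu\) on \(\R\) has the moments
\[
 m_n=\int_0^\infty\lambda^n\rho(\lambda)\,\dif\lambda
     +\int_\C\zeta^n\omega(\zeta)\,\dif A(\zeta)\qquad(n\ge0).
\]
Then, for \(z=\tau+i\) with \(\tau\ge1\),
\begin{equation}\label{eq:rigidity}
 \int_\R\frac{\mu(\dif\lambda)}{z+\lambda}
 =\int_0^\infty\frac{\rho(\lambda)}{z+\lambda}\,\dif\lambda
 +\int_\C\frac{\omega(\zeta)}{z+\zeta}\,\dif A(\zeta)
 +O\bigl(e^{-c'|z|^2}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: An identity between cosine transforms.}
The hypotheses give \(|m_n|\le K^{n+1}(2n)!\) for some \(K\). By the
Cauchy--Schwarz inequality and \((4n)!\le16^n((2n)!)^2\), we have
\[
 \int_\R|\lambda|^n\,\mu(\dif\lambda)\le\sqrt{m_0m_{2n}}
 \le4^nK^{n+1}(2n)! .
\]
Let \(\mu_+\) and \(\mu_-\) be the restrictions of \(\mu\) to
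\([0,\infty)\) and \((-\infty,0)\), and put
\(\sigma=\mu_+-\rho\,\dif\lambda\). By the last estimate, there is a
\(b>0\) such that \(e^{b\sqrt{|\lambda|}}\) is integrable against
\(\mu\) and \(|\sigma|\). The function
\(\cos(t\sqrt\zeta)=\sum_{n\ge0}(-t^2\zeta)^n/(2n)!\) is entire in both
variables. Integrating this series term by term, we obtain, for
\(|t|<b\),
\begin{equation}\label{eq:cos}
 \begin{aligned}
 M(t)&:=\int\cosh\bigl(t\sqrt{|\lambda|}\bigr)\,\mu_-(\dif\lambda)\\
 &\phantom{:}=\int_\C\cos(t\sqrt\zeta)\,\omega(\zeta)\,\dif A(\zeta)
   -\int\cos(t\sqrt\lambda)\,\sigma(\dif\lambda).
 \end{aligned}
\end{equation}

\smallskip\noindent
\emph{Step 2: The negative part of \(\mu\) has a Gaussian tail.}
The right side of \eqref{eq:cos} is holomorphic in the strip
\(|\Im t|<b\), and the Taylor coefficients of \(M\) are nonnegative. By
Pringsheim's theorem, a finite radius of convergence would produce a
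singularity on the positive axis. Hence \(M\) is entire. By monotone
convergence and analytic continuation, \eqref{eq:cos} holds for all real
\(t\).

For \(t\ge0\), the integral against \(\sigma\) is bounded. Young's
inequality gives \(t\sqrt{|\zeta|}\le c|\zeta|^2/2+Ct^{4/3}\), so
\(M(t)\le C\exp(Ct^{4/3})\). For \(R>0\), we have
\(\mu((-\infty,-R])\le2M(t)e^{-t\sqrt R}\). Taking
\(t=\varepsilon R^{3/2}\) with a small fixed \(\varepsilon>0\), we obtain
\(\mu((-\infty,-R])\le Ce^{-c'R^2}\). Thus the complex measure
\(\nu=\omega\,\dif A-\mu_-\) satisfies, for some \(c_1>0\),
\begin{equation}\label{eq:nu}
 \int e^{c_1|\zeta|^2}\,\dif|\nu|<\infty,\qquad
 \int\cos(t\sqrt\lambda)\,\dif\sigma=\int\cos(t\sqrt\zeta)\,\dif\nu
 \quad(t\in\R).
\end{equation}

\smallskip\noindent
\emph{Step 3: A truncated Laplace transform.}
Let \(w\) be the principal square root of \(z\). Since
\(0<\arg z\le\pi/4\), we have \(\Re w\ge5|w|/6\). Put \(\eta=c_1/16\),
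\(T=\eta|z|^{3/2}\), and
\[
 k(\zeta)=\frac1w\int_0^Te^{-wt}\cos(t\sqrt\zeta)\,\dif t .
\]
By \eqref{eq:nu} and Fubini's theorem,
\(\int k\,\dif\sigma=\int k\,\dif\nu\).

Suppose that \(\zeta\ge0\) or \(|\zeta|\le|z|/4\). Then the integrand
defining \(k\) is bounded by \(e^{-|w|t/3}\), and its integral over
\([0,\infty)\) is \(w/(z+\zeta)\). Uniformly for these \(\zeta\), we
therefore have
\begin{equation}\label{eq:near}
 k(\zeta)=\frac1{z+\zeta}+O\bigl(e^{-\eta|z|^2/3}\bigr).
\end{equation}

Suppose instead that \(|\zeta|>|z|/4\). Then
\(T\sqrt{|\zeta|}\le8\eta|\zeta|^2\), so
\(|k(\zeta)|\le Ce^{c_1|\zeta|^2/2}\). By \eqref{eq:nu}, the integral of
\(|k|\) against \(|\nu|\) over this region is \(O(e^{-c_1|z|^2/32})\).
The integral of \(1/|z+\zeta|\) against \(|\nu|\) over the same region is
\(O(e^{-c'|z|^2})\). For \(\mu_-\) this follows from
\(|z+\lambda|\ge1\). For \(\omega\) it follows from the pointwise bound
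and local integrability. Together with \eqref{eq:near}, these estimates
give
\[
 \int\frac{\dif\sigma}{z+\lambda}
 =\int\frac{\dif\nu}{z+\zeta}+O\bigl(e^{-c'|z|^2}\bigr),
\]
which is \eqref{eq:rigidity}.
\end{proof}

\subsection{The complete integral and its poles}

Put
\[
 s=\frac{z^2}{a^3},\qquad
 \psi(u)=\int_0^u\frac{v^2\,\dif v}{1-v}=-\log(1-u)-u-\frac{u^2}2 .
\]
The substitution \(g=zu/a\) turns \eqref{eq:H} into
\begin{equation}\label{eq:Hu}
 H(z)=\frac1a\int_0^{u_\theta}e^{-zu/a-s\psi(u)}\,\dif u,\qquad
 u_\theta=\tfrac12e^{-2i\theta/3}.
\end{equation}
We now continue the integration up to the singular point. For
\(\Re s>-1\), define
\begin{equation}\label{eq:G}
 G(z)=\frac1a\int_0^1e^{-zu/a-s\psi(u)}\,\dif u
     =\frac1a\int_0^1(1-u)^se^{-zu/a+s(u+u^2/2)}\,\dif u .
\end{equation}

\begin{proposition}[The complete integral]\label{prop:G}
The function \(G\) extends meromorphically to \(\C\) and has the
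following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item \(G(z)-H(z)=O(e^{-c|z|^2})\) for \(0<\arg z\le\pi/4\).
\item The function \(L(z)=(1-e^{2\pi is})G(z)\) is entire. It satisfies
\(|L(z)|\le Ce^{C|z|^2}\) on \(\C\), and \(|L(i\tau)|\le Ce^{C\tau}\) for
\(\tau\ge0\).
\item \(G\) has a pole at \(z_k=i\sqrt{ka^3}\) for every integer
\(k\ge1\).
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let \(\theta=\arg z\). We replace \([0,1]\) in \eqref{eq:G} by
the path that follows the ray \(\arg u=-2\theta/3\) until \(\Re u=1\),
and then goes vertically to \(1\). This is allowed, because \(\Re s\ge0\)
makes the integrand bounded near \(u=1\) in the enclosed triangle. By
\eqref{eq:Hu}, the difference \(G-H\) is given by the part of this path
after \(u_\theta\).

On the ray \(u=te^{-2i\theta/3}\), we have
\[
 \frac{\dif}{\dif t}\bigl(e^{2i\theta}\psi(u)\bigr)=\frac{t^2}{1-u}.
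\]
The real part of this derivative is nonnegative while \(\Re u\le1\), and
it is at least \(2t^2/3\) for \(t\le1/2\). Hence
\(\Re(e^{2i\theta}\psi)\ge1/36\) on the ray from \(u_\theta\) onward. On
the vertical part, \(u=1-ih\) with \(0<h\le\tan(\pi/6)<1\), and
\[
 \Re\bigl(e^{2i\theta}\psi(u)\bigr)
 =\Bigl(-\log h-\frac32+\frac{h^2}2\Bigr)\cos2\theta
  +\Bigl(\frac\pi2-2h\Bigr)\sin2\theta .
\]
This increases as \(h\) decreases, so the lower bound \(1/36\) persists.
The path has bounded length and lies in \(|u|\le2\). Therefore
\[
 |G(z)-H(z)|\le C\exp\Bigl(\frac{2|z|}a-\frac{|z|^2}{36a^3}\Bigr),
\]
which proves (i).

For (ii), let \(\gamma\) be the positively oriented boundary of the
sector \(|u|\le2\), \(|\arg u|\le\pi/3\), starting and ending at \(0\).
Continue \(\log(1-u)\) along \(\gamma\) from the value \(0\). Collapsing
\(\gamma\) onto the two sides of \([0,1]\), we obtain, for \(\Re s>-1\),
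\[
 L(z)=\frac1a\int_\gamma e^{-zu/a-s\psi(u)}\,\dif u .
\]
The right side is entire and bounded by \(Ce^{C|z|^2}\). This also
provides the meromorphic extension of \(G\).

We claim that \(\Re\psi\le0\) on \(\gamma\). On the two rays
\(u=te^{\pm i\pi/3}\), \(0\le t\le2\), we have \(\Re u\le1\), and so
\[
 \frac{\dif}{\dif t}\Re\psi(u)=-t^2\Re\frac1{1-u}\le0 .
\]
On the arc \(u=2e^{i\varphi}\), \(|\varphi|\le\pi/3\), we have
\[
 \Re\psi(u)=-\log|1-u|-2\cos\varphi-2\cos2\varphi\le0,
\]
because \(|1-u|\ge1\), \(\cos\varphi\ge1/2\) and
\(\cos2\varphi\ge-1/2\). For \(z=i\tau\), the number \(s\) is real and
nonpositive. The integrand is then at most \(e^{2\tau/a}\) in modulus,
which proves (ii).

For (iii), put \(v=1-u\) in \eqref{eq:G}. This gives
\[
 G(z)=\frac{e^{-z/a+3s/2}}a\int_0^1v^s
 \exp\Bigl(\Bigl(\frac za-2s\Bigr)v+\frac{sv^2}2\Bigr)\dif v .
\]
Expand the last exponential as \(\sum_{j\ge0}e_j(z)v^j\). The integral
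becomes \(\sum_{j\ge0}e_j(z)/(s+j+1)\), and this series converges locally
uniformly away from the zeros of its denominators. At \(z=z_k\) we have
\(s=-k\), and only the term \(j=k-1\) can be singular. Let
\(\mathrm{He}_j\) be the Hermite polynomials, defined by
\(e^{\xi t-t^2/2}=\sum_j\mathrm{He}_j(\xi)t^j/j!\). Then
\[
 e_{k-1}(z_k)=\frac{k^{(k-1)/2}}{(k-1)!}\,
 \mathrm{He}_{k-1}\bigl(2\sqrt k+i\sqrt a\bigr).
\]
All zeros of a Hermite polynomial are real. Hence this number is
nonzero, and \(z_k\) is a pole.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(P(\lambda)=\sum_jb_j\lambda^j\). Suppose that a nonnegative measure
\(\mu\) on \(\R\) has the moments \(\sum_jb_jq_{n+j}(a)\). Its Cauchy
transform
\[
 S(z)=\int_\R\frac{\mu(\dif\lambda)}{z+\lambda}
\]
is holomorphic for \(\Im z>0\) and bounded for \(\Im z\ge1\).

By \eqref{eq:bounds} and \eqref{eq:moments} with \(p=2\),
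Proposition~\ref{prop:rigidity} applies to \(\rho=P\rho_a\) and
\(\omega=P\omega_a\). The quotient \((P(\zeta)-P(-z))/(z+\zeta)\) is a
polynomial in \(z\) and \(\zeta\). By \eqref{eq:CP}, the two integrals on
the right of \eqref{eq:rigidity} therefore add up to
\(P(-z)H(z)+W(z)\) for \(|z|\ge2\), where \(W\) is a polynomial. Using
Proposition~\ref{prop:G}(i), we obtain
\begin{equation}\label{eq:close}
 S(z)-W(z)-P(-z)G(z)=O\bigl(e^{-c|z|^2}\bigr)
 \qquad(z=\tau+i,\ \tau\ge2).
\end{equation}

Consider the function
\[
 F(z)=\bigl(1-e^{2\pi iz^2/a^3}\bigr)\bigl(S(z)-W(z)\bigr)-P(-z)L(z),
\]
which is holomorphic for \(\Im z>0\). In the quadrant \(\Re z\ge0\),
\(\Im z\ge1\), we have \(\Im z^2\ge0\), so the first factor has modulus
at most two. By Proposition~\ref{prop:G}(ii), we have
\(|F(z)|\le Ce^{C|z|^2}\) in this quadrant and \(|F(z)|\le Ce^{C|z|}\) on
its vertical edge. By \eqref{eq:close}, we have
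\(|F(z)|\le Ce^{-c|z|^2}\) on its horizontal edge. Applying
Lemma~\ref{lem:unique} to \(f(\xi)=F(i+\sqrt\xi)\), we conclude that
\(F=0\).

It follows that \(P(-z)G(z)=S(z)-W(z)\) as meromorphic functions on the
upper half-plane. The right side has no poles there. Since \(P\ne0\) has
only finitely many zeros, the left side has infinitely many poles there
by Proposition~\ref{prop:G}(iii). This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disproof}]
Put \(D_N(y)=\det[Q_{3,i+j+m}(y)]_{i,j=0}^{N-1}\). We have
\[
 Q_{3,n}(1)=T_3(n,n)=\frac{(3n)!}{3^nn!}
 =9^n\,\frac{\Gamma(n+1/3)}{\Gamma(1/3)}\,
       \frac{\Gamma(n+2/3)}{\Gamma(2/3)} .
\]
These are the moments of nine times a product of two independent gamma
variables. This law has a density on \((0,\infty)\), so \(D_N(1)>0\). In
particular, no \(D_N\) is the zero polynomial.

We can therefore choose \(y\in(y_0,1)\) such that \(D_N(y)\ne0\) for all
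\(N\). If all these numbers were positive, Sylvester's criterion and
Lemma~\ref{lem:criteria} would make \((Q_{3,n+m}(y))_{n\ge0}\) a
Hamburger moment sequence. This contradicts Theorem~\ref{thm:main}. Hence
\(D_N(y)<0\) for some \(N\). The polynomial \(D_N(y_0+x)\) is then
negative at \(x=y-y_0>0\), so it has a negative coefficient.
\end{proof}

\section{Proof of the theorem on higher orders}\label{sec:higher}

For \(r\ge4\), the moment problem at \(y=1\) is indeterminate. Values of
a polynomial at complex points are then controlled by its norm on the
half-line, and we can absorb the planar term in \eqref{eq:moments}. Berg,
Chen and Ismail~\cite{BCI} used the same control to bound the smallest
eigenvalue of a Hankel matrix from below.

We need Krein's criterion for indeterminacy on the half-line
\cite[Chapter~4]{Schmudgen}, together with M.~Riesz's growth theorem for
indeterminate problems \cite[Section~2.4]{Akhiezer}.

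\begin{lemma}[Krein; M.~Riesz]\label{lem:KR}
Let \(f\) be a positive density on \((0,\infty)\) with all moments finite
and \(\int_0^\infty(1+t^2)^{-1}\log f(t^2)\,\dif t>-\infty\). Then its
moment problem is indeterminate, and there is a constant \(C\) such that
\[
 |P(\zeta)|^2\le Ce^{|\zeta|}\int_0^\infty P(\lambda)^2f(\lambda)\,
 \dif\lambda\qquad(P\in\R[\lambda],\ \zeta\in\C).
\]
\end{lemma}

We also use the following classical facts; see
\cite[Chapter~2]{Zolotarev}.

\begin{lemma}[Positive stable laws]\label{lem:stable}
Let \(0<\alpha<1\), and let \(Z>0\) satisfy \(\E e^{-tZ}=e^{-t^\alpha}\)
for \(t\ge0\). Then \(\E Z^{-n}=\Gamma(1+n/\alpha)/n!\). The density
\(f_\alpha\) of \(Z\) is positive and continuous on \((0,\infty)\). It
satisfies \(f_\alpha(x)\sim cx^{-1-\alpha}\) as \(x\to\infty\), and
\[
 f_\alpha(x)\sim c'x^{-(2-\alpha)/(2-2\alpha)}
 \exp\bigl(-(1-\alpha)(\alpha/x)^{\alpha/(1-\alpha)}\bigr)
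 \qquad(x\downarrow0).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The implication (ii)\(\Rightarrow\)(iii) is immediate, and
(iii)\(\Rightarrow\)(i) follows from Theorem~\ref{thm:main}. It remains
to prove (i)\(\Rightarrow\)(ii). Thus let \(p\ge3\).

\smallskip\noindent
\emph{Step 1: The measure at \(y=1\).}
Take \(\alpha=1/r\) in Lemma~\ref{lem:stable}, and let \(f\) be the
density of \(1/(rZ)\). Its moments are \((rn)!/(r^nn!)=q_n(0)\). The
density is positive and continuous, it behaves like a multiple of
\(\lambda^{1/r-1}\) at zero, and
\begin{equation}\label{eq:f}
 f(\lambda)\sim c\,\lambda^{-1+1/(2p)}e^{-(p/r)\lambda^{1/p}}
 \qquad(\lambda\to\infty).
\end{equation}
Since \(2/p<1\), Lemma~\ref{lem:KR} applies to both \(f(\lambda)\) and
\(\lambda f(\lambda)\).

\smallskip\noindent
\emph{Step 2: Dependence on the parameter.}
Apply Proposition~\ref{prop:decomposition} with \(a_0=1\). Since
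\(\rho_a\) vanishes on \((0,1]\), the estimates \eqref{eq:bounds} and
\eqref{eq:f} give \(|\rho_a(\lambda)|\le Cf(\lambda)\) for all
\(\lambda>0\) and all complex \(a\) with \(|a|\le1\). The Schwarz lemma
in the variable \(a\) now yields
\begin{equation}\label{eq:schwarz}
 |\rho_a(\lambda)-\rho_0(\lambda)|\le C|a|f(\lambda),\qquad
 |\omega_a(\zeta)-\omega_0(\zeta)|\le C|a|e^{-c|\zeta|^p}.
\end{equation}

\smallskip\noindent
\emph{Step 3: The two quadratic forms.}
Define \(\cL_a(\lambda^n)=q_n(a)\). Let \(h\in\{0,1\}\) and
\(P\in\R[\lambda]\). By \eqref{eq:moments}, \eqref{eq:schwarz} and
Lemma~\ref{lem:KR}, we have
\begin{align*}
 &|\cL_a(\lambda^hP^2)-\cL_0(\lambda^hP^2)|\\
 &\qquad\le C|a|\int_0^\infty\lambda^hP(\lambda)^2f(\lambda)\,\dif\lambda
  +C|a|\int_\C|\zeta|^h|P(\zeta)|^2e^{-c|\zeta|^p}\,\dif A(\zeta)\\
 &\qquad\le C_r|a|\,\cL_0(\lambda^hP^2),
\end{align*}
where \(C_r\ge1\) depends only on \(r\). Thus
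\(\cL_a(\lambda^hP^2)\ge0\) for \(0\le a\le1/C_r\). By
Lemma~\ref{lem:criteria}, assertion (ii) holds with
\(\varepsilon_r=1/C_r\).
\end{proof}

\section{Concluding remarks}\label{sec:final}

The position of the poles explains the difference between the orders two
and three. For general \(p\), the function \(\Phi\) contains the factor
\((1-ag/z)^{z^p/a^{p+1}}\). Its integral from \(0\) to \(z/a\) can
therefore have poles only where \(z^p=-ka^{p+1}\) with \(k\ge1\). For
\(r=2\), these points lie on the negative axis, where they are compatible
with a positive measure. For example, at \(a=1\) the analogue of \(G\) is
\(1/(z+1)\), in agreement with \(Q_{2,n}(0)=1\). For \(r=3\), they lie on
the imaginary axis.

Our proof of Theorem~\ref{thm:disproof} is by contradiction and gives no
bound on \(N\). For \(y_0=m=0\), the computations in~\cite{DS} show that
\(N\ge10\). It would be interesting to find the first determinant with a
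negative coefficient.

For \(r\ge4\), we do not decide whether \((Q_{r,n}(y))_{n\ge0}\) is
coefficientwise Hankel-totally positive. A necessary condition is that
one can take \(\varepsilon_r=1\) in Theorem~\ref{thm:higher}. We also do
not decide Conjecture~1.3(d) of~\cite{DS}, which concerns the shifted
polynomials \(Q_{r,n}(1+x)\). Theorem~\ref{thm:disproof} shows that, in
order three, the shift by one in that conjecture cannot be lowered.

\end{document}
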